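\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\Hb{\mathbb{H}}
\def\DH{\Delta_{\Hb}}
\def\cL{\mathcal{L}}
\def\cE{\mathcal{E}}
\def\cH{\mathcal{H}}
\def\cX{\mathcal{X}}
\def\cY{\mathcal{Y}}
\def\epsilon{\varepsilon}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\numberwithin{equation}{section}

\newtheorem{theo}{\bf Theorem}[section]
\newtheorem{lem}[theo]{\bf Lemma}
\newtheorem{rem}[theo]{\bf Remark}

\begin{document}
\title{\bf Bounded solutions of semilinear equations in half-spaces of the Heisenberg group: failure of the Liouville and symmetry theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In a Euclidean half-space with zero Dirichlet data, the Lane--Emden equation has no bounded positive solution, and all bounded positive solutions of $\Delta u+f(u)=0$ are monotone and one-dimensional. We show that both statements are false for the Kohn Laplacian in the vertical half-spaces of every Heisenberg group. A variational approach gives counterexamples for bistable and ignition nonlinearities and for an explicit interval of powers, which is $[5,+\infty)$ in the first Heisenberg group. A perturbative approach gives counterexamples for all slightly supercritical powers. We also prove by sliding that, when $f(0)\ge0$, symmetry does hold for the solutions such that $f(\sup u)\le0$.
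\end{abstract}


\section{Introduction}\label{intro}

Let $\Hb^n=\R^n\times\R^n\times\R$ ($n\ge1$) be the Heisenberg group, with the law
$$(x,y,t)\circ(x',y',t')=(x+x',\,y+y',\,t+t'+2y\cdot x'-2x\cdot y'),$$
and let $\Omega$ be the half-space
$$\Omega=\big\{\xi=(x,y,t)\in\Hb^n\ \big|\ x_1>0\big\}.$$
We are interested in the bounded positive solutions of
\be\label{eq}
\left\{\begin{array}{rcll}
\DH u+f(u) & = & 0 & \hbox{ in }\Omega,\\[3pt]
u & = & 0 & \hbox{ on }\partial\Omega,\end{array}\right.
\ee
where $f:[0,+\infty)\to\R$ is locally Lipschitz-continuous and
$$\DH=\sum_{j=1}^n(X_j^2+Y_j^2),\qquad X_j=\partial_{x_j}+2y_j\partial_t,\quad Y_j=\partial_{y_j}-2x_j\partial_t,$$
is the Kohn Laplacian. By a solution we mean a continuous function on $\overline\Omega$ which vanishes on $\partial\Omega$ and satisfies the equation in the sense of distributions. The equation then holds pointwise, by subelliptic regularity. Every vertical half-space, that is every half-space whose boundary is parallel to the $t$-axis, is mapped onto $\Omega$ by a left translation and a unitary rotation. We write
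$$Q=2n+2,\qquad p_*=\frac{Q+2}{Q-2},\qquad F(s)=\int_0^sf.$$

For the Laplacian in a Euclidean half-space, the picture is now complete. If $f(u)=u^p$ with $p>1$, there is no bounded positive solution. This was proved by Gidas and Spruck~\cite{gs} up to the critical exponent, by Dancer~\cite{d} in a larger range, and by Chen, Lin and Zou~\cite{clz} for all~$p$. For general $f$, Berestycki, Caffarelli and Nirenberg~\cite{bcn1,bcn2} conjectured that every bounded positive solution satisfies $f(\sup u)=0$ and is an increasing function of the distance to the boundary. This has just been proved by Qian, Wang and Wei~\cite{qww} and by Huang, Zhou and Zou~\cite{hzz}. These results rely on moving planes. The reflections across the planes $\{x_1=\lambda\}$ do not preserve~$\DH$ and, to our knowledge, neither statement had been proved or disproved for~(\ref{eq}). We disprove both, for every~$n$.

We begin with the Lane--Emden problem
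\be\label{LE}
\left\{\begin{array}{rcll}
\DH u+u^p & = & 0 & \hbox{ in }\Omega,\\[3pt]
u & = & 0 & \hbox{ on }\partial\Omega.\end{array}\right.
\ee
All the solutions which we construct have the following two properties:
\be\label{decay}
\lim_{R\to+\infty}\ \sup_{\{x_1\ge R\}}u=0,\qquad u\hbox{ is not a function of }x_1\hbox{ alone}.
\ee
In particular, they are not monotone along any curve which goes from $\partial\Omega$ to $x_1=+\infty$.

\begin{theo}\label{th1}
Let $n\ge1$ and assume that
\be\label{range}
\frac{Q+1}{Q-3}\le p<\frac{Q+4}{Q-4},
\ee
the upper bound being $+\infty$ if $n=1$. Then $(\ref{LE})$ has a bounded positive solution satisfying~$(\ref{decay})$.
\end{theo}

In $\Hb^1$, condition~(\ref{range}) simply reads $p\ge5$. The solutions of Theorem~\ref{th1} are invariant under a connected group of left translations. This group can be chosen so that the quotient of $\Omega$ has a larger dimension at large scales than at small scales, and a Sobolev inequality then holds for a whole interval of exponents. By using a discrete group instead, one can come down to the critical exponent.

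\begin{theo}\label{th2}
Let $n\ge1$. There is $\epsilon_0>0$ such that, for every $p\in(p_*,p_*+\epsilon_0)$, problem~$(\ref{LE})$ has a bounded positive solution satisfying~$(\ref{decay})$.
\end{theo}

These two theorems should be compared with the known nonexistence results. In the whole group $\Hb^n$, there is no positive solution when $1<p<p_*$. This is due to Birindelli and Prajapat~\cite{bp1} for cylindrical solutions and to Ma and Ou~\cite{mo} in general. In $\Omega$, Birindelli, Capuzzo Dolcetta and Cutr\`\i~\cite{bcc} excluded positive supersolutions for $1<p\le(Q+1)/(Q-1)$, and Lanconelli and Uguzzoni~\cite{lu} excluded positive solutions of finite energy for $p=p_*$. Theorem~\ref{th2} shows that a Liouville theorem for the bounded solutions of~(\ref{LE}) cannot hold on any interval of exponents $(1,\overline p)$ with $\overline p>p_*$. Thus even Dancer's first improvement on the Gidas--Spruck range has no counterpart here.

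We next consider the functions $f$ such that
\be\label{hypf}
\left\{\begin{array}{l}
\exists\,\mu>0,\quad f(0)=f(\mu)=0,\quad \displaystyle\max_{[0,\mu]}F>0,\\[8pt]
\displaystyle\limsup_{s\to0^+}\ s^{-\frac{Q+1}{Q-3}}f(s)\le0.\end{array}\right.
\ee
This class contains the bistable functions $s(1-s)(s-\alpha)$ with $0<\alpha<1/2$, as well as all nonlinearities of ignition type.

\begin{theo}\label{th3}
Let $n\ge1$ and let $f$ satisfy~$(\ref{hypf})$. Then~$(\ref{eq})$ has a solution $u$ such that $0<u<\mu$ in $\Omega$, $f(\sup u)>0$, and~$(\ref{decay})$ holds.
\end{theo}

Each conclusion of the Berestycki--Caffarelli--Nirenberg conjecture therefore fails in $\Hb^n$. Symmetry fails in fact in every non-commutative Carnot group, see Remark~\ref{remcarnot}. The closest earlier counterexample which we know is that of Birindelli and Lanconelli~\cite{bl}. It concerns entire solutions of the Allen--Cahn equation which are increasing in the central variable~$t$ and are not one-dimensional. In our setting the relevant variable $x_1$ is horizontal, and the functions of $x_1$ solve the same ordinary differential equation as in the Euclidean case.

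The last result says that the inequality $f(\sup u)>0$ is the only obstruction to symmetry.

\begin{theo}\label{th4}
Let $n\ge1$ and assume that $f(0)\ge0$. Let $u$ be a bounded positive solution of~$(\ref{eq})$ and let $M=\sup_\Omega u$. If $f(M)\le0$, then $f(M)=0$ and $u(\xi)=V(x_1)$, where
\be\label{eqV}
V''+f(V)=0\ \hbox{ and }\ V'>0\ \hbox{ in }[0,+\infty),\qquad V(0)=0,\quad V(+\infty)=M.
\ee
\end{theo}

This is the analogue of the symmetry theorem of~\cite{bcn1}. Its proof uses translations only.

\begin{rem}{\rm We do not decide whether~(\ref{LE}) has bounded positive solutions for the remaining exponents, in particular for $(Q+1)/(Q-1)<p\le p_*$. Non-vertical half-spaces are not considered.}
\end{rem}


\section{The variational approach}\label{sec2}

Theorem~\ref{th1} is proved in Section~\ref{sec21} and Theorem~\ref{th3} in Section~\ref{sec22}. We first fix the notation for the whole paper and describe the reduction common to both proofs.

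We write $z=(x,y)$, $\delta_R(z,t)=(Rz,R^2t)$ and $\rho(z,t)=(|z|^4+t^2)^{1/4}$. The function $\rho(\eta^{-1}\circ\xi)$ is a left-invariant distance, whose open balls are denoted by $B(\eta,R)$. The first coordinate vector is $e_1$. We use the following standard facts, see~\cite{blu,bo,fo}. If $w$ and $\DH w$ are bounded, then $w$ is locally H\"older-continuous. If in addition $\DH w$ is H\"older-continuous, then $w$ is of class~$C^1$. Both statements come with interior estimates. The weak maximum principle holds for $\DH$ in bounded domains. Lastly, if $w\ge0$ and $\DH w\le Cw$ in a domain, then $w>0$ or $w\equiv0$ there.

We also need a boundary estimate. Since $\DH\rho^4=4(Q+2)|z|^2$, the function
\be\label{barrier}
\psi=\rho^4+(2Q+5)(2x_1-x_1^2)
\ee
satisfies $\DH\psi\le-2$ and $\psi\ge\rho^4$ in $\Omega\cap B(0,1)$, while $\psi(se_1)\le Cs$ for $0<s<1$. Let $\eta\in\partial\Omega$ and let $w$ be continuous in the closure of $\Omega\cap B(\eta,R)$. If $-\DH w\le K$ in this set, with $K\ge0$, and $w\le0$ on $\partial\Omega$, then comparison with a multiple of $\psi$, after translation and dilation, gives
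\be\label{bdry}
w(\eta\circ se_1)\le C\,\big(R^{-1}\sup w_++KR\big)\,s\quad\hbox{ for }0<s<R.
\ee
Every point of $\Omega$ is of the form $\eta\circ se_1$ with $\eta\in\partial\Omega$ and $s=x_1$.

Let now $k\in\{1,\ldots,n\}$, $a\in\{0,1\}$ and $m=2n+1-k$. We look for solutions of the form
\be\label{lift}
u(\xi)=v(\hat x,\zeta),\qquad \hat x=(x_1,\ldots,x_k),\quad\zeta=(x_{k+1},\ldots,x_n,y_{k+1},\ldots,y_n,\tau),
\ee
where
$$\tau=t-2\sum_{j\le k}x_jy_j-4a\,y_1 .$$
We regard $\zeta$ as a point of $\Hb^{n-k}$, with $\Hb^0=\R$. For $j\le k$, one has $X_j\tau=0$ and $Y_j\tau=-4(\hat x+ae_1)_j$. Hence $\DH u=\cL v$, where
$$\cL=\Delta_{\hat x}+16\,r^2\,\partial_\tau^2+\Delta_{\Hb^{n-k}},\qquad r=|\hat x+ae_1|.$$
This operator, of Baouendi--Grushin type, is elliptic where $r>0$, and in particular in the half-space $D=\{x_1>0\}$ of $\R^m$. Its Dirichlet form is
$$\cE(v)=\int_D|\nabla_{\!\cL}v|^2,\qquad|\nabla_{\!\cL}v|^2=|\nabla_{\hat x}v|^2+16r^2v_\tau^2+\sum_{j>k}\big((X_jv)^2+(Y_jv)^2\big),$$
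and $\cE(\cdot,\cdot)$ denotes the associated bilinear form. Since $r\ge x_1$ in $D$, the one-dimensional Hardy inequality yields
\be\label{hardy}
\int_D\frac{v^2}{r^2}\le4\,\cE(v)\quad\hbox{ for all }v\in C^\infty_c(D).
\ee
Let $\cH$ be the completion of $C^\infty_c(D)$ for the norm $\cE^{1/2}$. Its elements, extended by $0$, belong to $H^1_{loc}(\{r>0\})$, and $\cH$ is stable under composition with Lipschitz-continuous functions vanishing at~$0$. Finally, we set
$$q_k=\frac{2(m+1)}{m-1},\qquad q_{k+1}=\frac{2m}{m-2}\quad(=+\infty\hbox{ if }m=2).$$
This notation is consistent, since $m$ decreases by $1$ when $k$ increases by $1$.


\subsection{Problem~(\ref{LE}) in the range~(\ref{range})}\label{sec21}

By a {\it cell} of size $R\in2^{\Z}$ we mean a set $\omega=\{R/2<r<2R\}\times B(\zeta_0,R)\subset\R^k\times\Hb^{n-k}$. The proof of Theorem~\ref{th1} uses the following two lemmas, which are proved at the end of this subsection.

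\begin{lem}\label{lemcells}
There is a countable family $\mathcal C$ of cells which covers $D$ and has the following property. If $q_k\le q<q_{k+1}$ and $\sigma=(m-1)(q-q_k)/2$, then
\be\label{cells}
\sum_{\omega\in\mathcal C}\Big(\int_\omega r^\sigma|v|^q\Big)^{2/q}\le C\,\cE(v),\quad\hbox{ and consequently }\quad\int_Dr^\sigma|v|^q\le C\,\cE(v)^{q/2},
\ee
for all $v\in\cH$.
\end{lem}

\begin{lem}\label{lemlift}
Assume that $f(0)=0$. Let $v\in\cH\setminus\{0\}$ be a bounded nonnegative weak solution of $\cL v+f(v)=0$ in $D$. Then~$(\ref{lift})$ defines a bounded positive solution of~$(\ref{eq})$ which satisfies~$(\ref{decay})$.
\end{lem}

\noindent{\bf Proof of Theorem~\ref{th1}.} Set $q=p+1$. Condition~(\ref{range}) means that $q_1\le q<q_{n+1}$. Choose $k$ such that $q_k\le q<q_{k+1}$. Take $a=0$ if $q=q_k$, and $a=1$ otherwise. In both cases $r^\sigma\ge1$ in $D$, so that $\cH$ is embedded in $L^q(D)$.

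{\it Step 1: a nonzero weak limit.} Let $F(s)=s_+^q/q$ and let $J\in(0,+\infty)$ be the best constant in
\be\label{defJ}
\int_DF(v)\le J\,\cE(v)^{q/2}\quad\hbox{ for all }v\in C^\infty_c(D).
\ee
Let $v_j\in C^\infty_c(D)$ be such that $\cE(v_j)=1$ and $\int_DF(v_j)\to J$. By~(\ref{cells}),
\be\label{nonvanish}
\sum_{\omega\in\mathcal C}\int_\omega|v_j|^q\le C\,\sup_{\omega\in\mathcal C}\Big(\int_\omega|v_j|^q\Big)^{1-2/q}.
\ee
There are then $c>0$ and cells $\omega_j$, of sizes $R_j$, such that $\int_{\omega_j}|v_j|^q\ge c$ for large $j$.

If $a=1$, then $R_j\ge1$ because $\omega_j$ meets $D$. Moreover $R_j^\sigma\le C$ by~(\ref{cells}), and $\sigma>0$. Thus $R_j$ is constant along a subsequence. If $a=0$, we replace $v_j$ by $R_j^{(m-1)/2}v_j(R_j\hat x,\delta_{R_j}\zeta)$. This preserves $D$ and both sides of~(\ref{defJ}), and reduces $R_j$ to $1$. In both cases, after left translations in $\zeta$, we may assume that $\omega_j=\omega$ is independent of $j$. The sequence $(v_j)$ is bounded in $H^1(\omega)$, which is compactly embedded in $L^q(\omega)$ since $q<q_{k+1}$. A subsequence therefore converges weakly in $\cH$ to some $v\neq0$.

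{\it Step 2: the equation.} We use an argument of Brezis and Lieb~\cite{brl}. Let $\varphi\in C^\infty_c(D)$ and $s\in\R$, and apply~(\ref{defJ}) to $v_j+s\varphi$. Since $v_j\to v$ in $L^q_{loc}(D)$, we get in the limit
$$J+\int_D\big(F(v+s\varphi)-F(v)\big)\le J\,\big(1+2s\,\cE(v,\varphi)+s^2\cE(\varphi)\big)^{q/2}.$$
Equality holds at $s=0$, so that the derivatives at $s=0$ agree. In other words,
\be\label{EL}
-qJ\,\cL v=F'(v)\quad\hbox{ in }D.
\ee
Here $F'(v)=v_+^p\in L^{q/(q-1)}(D)$, and all elements of $\cH$ can be used as test functions. Testing with the negative part of $v$ gives $v\ge0$. After multiplication by a positive constant, $v$ solves $\cL v+v^p=0$.

{\it Step 3: boundedness.} We argue as in~\cite{bk}. Let $s>0$, $K>K_0>0$ and $w=v\min(v,K)^s$. Testing with $v\min(v,K)^{2s}$, we obtain
$$c\,\|w\|_q^2\le\cE(w)\le(1+s)\int_Dv^{q-2}w^2\le(1+s)\Big[K_0^{2s}\int_Dv^q+\Big(\int_{\{v>K_0\}}v^q\Big)^{1-2/q}\|w\|_q^2\Big].$$
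For $K_0$ large, the last term is absorbed by the left-hand side. Letting $K\to+\infty$ shows that $v\in L^{q(1+s)}(D)$, for all $s>0$.

Fix now $\ell\ge q$ so large that $\beta=q-1-q/\ell>1$, and let $N(K)$ be the measure of $\{v>K\}$. Testing with $(v-K)_+$ gives $\|(v-K)_+\|_q\le C\|v^p\|_\ell\,N(K)^{1-1/q-1/\ell}$, whence
$$N(K')\le C\,(K'-K)^{-q}N(K)^\beta\quad\hbox{ for all }K'>K>0.$$
By Stampacchia's iteration lemma~\cite{s}, $N(K)=0$ for large $K$. Thus $v$ is bounded, and Lemma~\ref{lemlift} gives the conclusion.\hfill$\Box$\medskip

\noindent{\bf Proof of Lemma~\ref{lemcells}.} For each $R\in2^\Z$, take the cells of size $R$ whose centers $\zeta_0$ run through a maximal $R$-separated subset of $\Hb^{n-k}$. These cells cover $\{r>0\}$. By comparing volumes, one sees that each point lies in at most $C(n)$ of them.

The cell $\omega_0$ of size $1$ and center $0$ is a bounded Lipschitz open subset of $\R^m$, in which $\cL$ is uniformly elliptic. The usual Sobolev inequality then reads
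$$\|v\|_{L^q(\omega_0)}^2\le C\int_{\omega_0}\big(|\nabla_{\!\cL}v|^2+v^2\big).$$
The map $(\hat x+ae_1,\zeta)\mapsto(R(\hat x+ae_1),\zeta_0\circ\delta_R\zeta)$ sends $\omega_0$ onto a general cell $\omega$. Its Jacobian is $R^{m+1}$, and composition with it multiplies $|\nabla_{\!\cL}v|$ by $R$. Since $\sigma=(m-1)q/2-(m+1)$, it follows that
$$\Big(\int_\omega r^\sigma|v|^q\Big)^{2/q}\le C\int_\omega\Big(|\nabla_{\!\cL}v|^2+\frac{v^2}{r^2}\Big).$$
Summing over $\mathcal C$ and using~(\ref{hardy}) gives the first inequality in~(\ref{cells}). The second one follows because $q>2$.\hfill$\Box$\medskip

\noindent{\bf Proof of Lemma~\ref{lemlift}.} Since $\cL$ is elliptic in $D$, the function $v$ is of class $C^2$ and positive there. Hence $u$ is a positive classical solution of the equation in $\Omega$.

Let $K$ be an upper bound for $u$ and $|f(u)|$. Approximate $v$ in $\cH$ by test functions. The corresponding functions~(\ref{lift}) vanish near $\partial\Omega$. They converge to $u$, together with their derivatives along the $X_j$ and $Y_j$, in $L^2$ of every bounded subset of $\Omega$. For $\eta\in\partial\Omega$, the function $(u(\eta\circ\cdot)-K\psi)_+$, with $\psi$ as in~(\ref{barrier}), is therefore an admissible test function in $\Omega\cap B(0,1)$. Since $\DH(u(\eta\circ\cdot)-K\psi)\ge0$, it vanishes. Thus $u\le Cx_1$, and $u$ extends continuously by $0$ on~$\partial\Omega$.

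By Lemma~\ref{lemcells}, $v\in L^{q_k}(D)$. In particular, $v$ depends on $\tau$ and $u$ depends on $t$. Furthermore, the change of variable $t\mapsto\tau$ preserves the measure, and each $y_j$ ranges over an interval of length $2$ in a unit ball. Hence
$$\int_{B(\xi,1)}u^{q_k}\le2^k\int_{\{x_1>R-1\}}v^{q_k}\quad\hbox{ for all }\xi\in\{x_1\ge R\},\ R\ge2.$$
The right-hand side tends to $0$ as $R\to+\infty$. Since the interior H\"older estimates are invariant under left translations,~(\ref{decay}) follows.\hfill$\Box$


\subsection{Problem~(\ref{eq}) under assumption~(\ref{hypf})}\label{sec22}

We now use dilations to remove a Lagrange multiplier, as Berestycki and Lions~\cite{bel} did for the Laplacian. We refer to~\cite{ah} for problems of their type with Grushin operators in the whole space.\medskip

\noindent{\bf Proof of Theorem~\ref{th3}.} Take $k=1$, $a=0$ and $q=q_1$, so that $q-1=(Q+1)/(Q-3)$. Replace $f$ by $0$ outside $[0,\mu]$. Then $F$ is bounded on $\R$ and, by~(\ref{hypf}), for each $\epsilon>0$ there is $\delta>0$ such that
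\be\label{Fsmall}
F(s)\le\epsilon|s|^q\quad\hbox{ for all }s\le\delta.
\ee
In particular $F(s)\le C|s|^q$ in $\R$, and the best constant $J$ in~(\ref{defJ}) is finite. It is positive, as is seen with a test function equal to a maximum point of $F$ on most of its support. The dilation $v\mapsto v(\hat x/R,\delta_{1/R}\zeta)$ multiplies $\cE(v)$ by $R^{m-1}$, and both sides of~(\ref{defJ}) by $R^{m+1}$. There are then $v_j\in C^\infty_c(D)$ with $\cE(v_j)=1$ and $\int_DF(v_j)\to J$.

Choose $\epsilon$ such that $\epsilon\int_D|v_j|^q\le J/2$ for all $j$. By~(\ref{Fsmall}), the measure of $\{v_j>\delta\}$ is bounded from below by a positive constant for large $j$. Fix $q'\in(q_1,q_2)$ and let $\sigma'>0$ be the corresponding exponent in Lemma~\ref{lemcells}. From~(\ref{hardy}) and~(\ref{cells}),
$$\big|\{v_j>\delta,\ r<1/R\}\big|\le4(\delta R)^{-2},\qquad\big|\{v_j>\delta,\ r>R\}\big|\le C\delta^{-q'}R^{-\sigma'}.$$
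For some large $R$, the integrals of $|v_j|^q$ over $\{1/R\le r\le R\}$ are thus bounded away from $0$. Inequality~(\ref{nonvanish}) remains true if $\mathcal C$ is replaced by the family of those cells which meet this set, and these cells have finitely many sizes. As in Steps~1 and~2 of the proof of Theorem~\ref{th1}, after left translations in $\zeta$, a subsequence converges weakly to a solution $v\in\cH\setminus\{0\}$ of~(\ref{EL}). After a dilation, $\cL v+f(v)=0$ in $D$.

The function $v$ is of class $C^2$ in $D$, and $\cL v=0$ where $v<0$ or $v>\mu$. Hence the nonnegative functions $w=(-v)_+$ and $w=(v-\mu)_+$ belong to $\cH$ and satisfy $\cL w\ge0$ weakly. This gives $\cE(w)\le0$, that is $0\le v\le\mu$. Lemma~\ref{lemlift} now provides a positive solution $u$ of~(\ref{eq}) satisfying~(\ref{decay}), and $u<\mu$ by the strong maximum principle. Finally, $f(\sup u)>0$ by Theorem~\ref{th4}, which is proved independently in Section~\ref{sec3}.\hfill$\Box$

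\begin{rem}\label{remcarnot}{\rm Among Carnot groups, the one-dimensional symmetry of bounded positive solutions, for all $f$ and all vertical half-spaces, holds only in the commutative ones. It does hold there, by~\cite{hzz,qww}. Consider a non-commutative group, with layers $V_1,V_2,\ldots$ and a scalar product on~$V_1$. Let $\ell\neq0$ be a linear form on $V_2$ and let $V_1'\subset V_1$ be the kernel of the skew form $\ell([\cdot,\cdot])$. The quotient by the ideal $V_1'\oplus\ker\ell\oplus V_3\oplus\cdots$ is a Heisenberg algebra. By the normal form of skew matrices, the sub-Laplacian projects to $\sum_j\lambda_j(X_j^2+Y_j^2)$ with $\lambda_j>0$. These weights only change the constants in the above construction. For a bistable $f$ as in~(\ref{hypf}), the resulting solution lifts to a solution satisfying~(\ref{decay}) in a vertical half-space of the group.}
\end{rem}


\section{Classification of the solutions such that $f(\sup u)\le0$}\label{sec3}

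The proof of Theorem~\ref{th4} uses the sliding method of Berestycki and Nirenberg~\cite{bn}, which was brought to stratified groups in~\cite{bp2}. To bound $u$ from below far from the boundary, we follow Efendiev and Hamel~\cite{eh} and slide an energy minimizer defined in a large ball. The next lemma adapts their Lemma~2.3. It is proved after the theorem.

\begin{lem}\label{lemball}
Assume that $M>0$, $f(0)\ge0$, $f(M)=0$ and $F<F(M)$ on $[0,M)$. For each $\epsilon\in(0,M)$, there are $R>0$ and $v\in C(\overline{B(0,R)})$ such that $\DH v+f(v)=0$ in $B(0,R)$, $v=0$ on $\partial B(0,R)$, $0\le v<M$ and $\max v\ge M-\epsilon$.
\end{lem}

\noindent{\bf Proof of Theorem~\ref{th4}.} By~(\ref{bdry}), $u\le Cx_1$. Together with the interior estimates, this shows that the family $\{u(\eta\circ\cdot)\,|\,\eta\in\partial\Omega\}$ has a compact closure $\mathcal U$ for the locally uniform convergence in $\overline\Omega$. The elements of $\mathcal U$ solve~(\ref{eq}) and take values in $[0,M]$. The functions
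$$\overline u(s)=\sup_{\{x_1=s\}}u=\max_{w\in\mathcal U}w(se_1),\qquad\underline u(s)=\inf_{\{x_1=s\}}u=\min_{w\in\mathcal U}w(se_1)$$
are continuous in $[0,+\infty)$. Since $f(M)\le0$, the strong maximum principle gives $\overline u<M$. Applied to an element of $\mathcal U$ which achieves the extremum, it also gives the following property.
\begin{itemize}
\item[(T)] Let $W\ge0$ solve $W''+f(W)=0$ in an open interval $I\subset(0,+\infty)$. If $\overline u\le W$ in $I$ with equality at some point, then $\overline u=W$ in $I$. Likewise, if $\underline u\ge W$ in $I$ with equality at some point, then $\underline u=W$ in $I$.
\end{itemize}

{\it Step 1: $f(M)=0$.} Let $u(\xi_j)\to M$. Since $\overline u<M$, the first coordinate of $\xi_j$ tends to $+\infty$. Along a subsequence, $u(\xi_j\circ\cdot)$ converges locally uniformly in $\Hb^n$ to a solution which reaches its maximum $M$. This limit is constant, by the strong maximum principle. Hence $f(M)=0$.

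{\it Step 2: the upper bound.} Let $\kappa>0$ and let $W$ solve $W''+f(W)=0$ with $W(0)=M$ and $W'(0)=\kappa$. Let $(-\ell,0)$, with $\ell\le+\infty$, be the maximal interval of this form in which $0<W<M$. If $\ell$ is finite, then $W(-\ell)\in\{0,M\}$. Set $h_0=\ell$ if $\ell$ is finite and $W(-\ell)=0$, and $h_0=+\infty$ otherwise. We claim that, for all $h\in(0,h_0)$,
\be\label{slideup}
\overline u(s)<W(s-h)\quad\hbox{ for all }s\in[(h-\ell)_+,h].
\ee
This is true for small $h$. If it failed for a first $h<h_0$, the non-strict inequality would hold, with equality somewhere. At an endpoint, either $W(s-h)=M$, or $s=0$ and $W(-h)>0$. The contact would then be interior, and~(T) would give $\overline u(h)=M$, which is impossible. This proves~(\ref{slideup}).

If $h_0=+\infty$, fix $s_1\in(-\ell,0)$. Then $\overline u(h+s_1)<W(s_1)<M$ for all large $h$, in contradiction with Step~1. Therefore $\ell$ is finite and $W(-\ell)=0$. Moreover $W'>0$ in $(-\ell,0)$, because $W$ would be symmetric about any critical point. The function $V_\kappa=W(\cdot-\ell)$ is thus increasing in $[0,\ell]$, and
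$$\overline u\le V_\kappa\le M\ \hbox{ in }[0,\ell],\qquad V_\kappa(0)=0,\qquad V_\kappa'(0)=\sqrt{2F(M)+\kappa^2}.$$
As $\kappa\to0$, one has $\ell\to+\infty$, since the constant $M$ is a solution. The functions $V_\kappa$ converge to a nondecreasing solution $V$ in $[0,+\infty)$, with $V(0)=0$, $V'(0)^2=2F(M)$ and $\overline u\le V\le M$. In particular, $V(+\infty)=M$.

At a zero of $V'$ one would have $V''=0$. Indeed, this follows from $V'\ge0$ at an interior point, and from $V'\ge0$ and $V''(0)=-f(0)\le0$ at the origin. Then $V$ would be constant. Hence~(\ref{eqV}) holds. The identity $F(M)-F(V)=(V')^2/2$ shows that $F<F(M)$ on $[0,M)$.

{\it Step 3: the limit as $x_1\to+\infty$.} Let $\epsilon$, $R$ and $v$ be as in Lemma~\ref{lemball}. Consider the set of points $\eta\in\{x_1>R\}$ such that $v<u(\eta\circ\cdot)$ in $\overline{B(0,R)}$. It is open, and it is not empty by Step~1. It is also closed in $\{x_1>R\}$, by the strong maximum principle and because $v=0<u(\eta\circ\cdot)$ on $\partial B(0,R)$. It is then equal to $\{x_1>R\}$. Evaluating at a maximum point of $v$, we get $u\ge M-\epsilon$ in $\{x_1>2R\}$. Thus $\underline u(+\infty)=M$. In particular, no element of $\mathcal U$ vanishes identically. As $f(0)\ge0$, it follows that $\underline u>0$ in $(0,+\infty)$.

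{\it Step 4: the lower bound.} Let now $W$ solve $W''+f(W)=0$ with $W(0)=0$ and $W'(0)=b\in(0,V'(0))$. Let $(0,\ell)$ be the maximal interval of this form in which $W>0$. In this interval $F(W)\le b^2/2<F(M)$, whence $\sup W<M$. For large $h$, we then have $W(\cdot-h)<\underline u$ in $(h,h+\ell)$.

We decrease $h$. As long as $h>0$, no contact can occur at an endpoint or at infinity, by Step~3. An interior contact would give $\underline u(h)=0$, by~(T). Therefore $W\le\underline u$ in $(0,\ell)$. As $b\to V'(0)$, the functions $W$ converge to $V$ in $C^1_{loc}$ and $\ell\to+\infty$. We conclude that $V\le\underline u\le\overline u\le V$.\hfill$\Box$\medskip

\noindent{\bf Proof of Lemma~\ref{lemball}.} Replace $f$ by $f(0)$ in $(-\infty,0)$ and by $0$ in $(M,+\infty)$. Then $F(M)-F$ is nonnegative in $\R$, and it is bounded away from $0$ in $(-\infty,M-\epsilon]$. The functional
$$I_R(v)=\int_{B(0,R)}\Big(\frac12\sum_j\big((X_jv)^2+(Y_jv)^2\big)+F(M)-F(v)\Big)$$
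has a minimizer $v$ in the Folland--Stein space with zero boundary values. It solves $\DH v+f(v)=0$, and $0\le v\le M$ by the weak maximum principle.

Let $K=\sup|f|$. For each $\delta>0$, the function $A(R^4-\rho^4)+K\delta^2e^{-|z|^2/\delta^2}$ is a supersolution of $-\DH w=K$ if $A$ is large, and it then lies above $v$. Hence $v$ is continuous up to the boundary, where it vanishes. The strong maximum principle gives $v<M$.

The competitor $M\min(1,R-\rho)$ shows that $I_R(v)\le CR^{Q-1}$ for $R\ge1$. If $v<M-\epsilon$ everywhere, then $I_R(v)\ge cR^Q$ with $c>0$ independent of $R$. This is impossible for large~$R$.\hfill$\Box$


\section{The perturbative approach}\label{sec4}

In this section we prove Theorem~\ref{th2}. The solution is a periodic chain of bubbles parallel to the boundary. The excess $p-p_*$ is balanced by the interaction of the bubbles, as in the Euclidean work of del Pino, Felmer and Musso~\cite{dfm}. Chains of bubbles which are periodic under dilations of $\Hb^n$ were built by Afeltra~\cite{af}.

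Let $U=c_n\big((1+|z|^2)^2+t^2\big)^{-n/2}$ be the solution of $\DH U+U^{p_*}=0$ found by Jerison and Lee~\cite{jl}. Set
$$\Lambda_0=z\cdot\nabla_z+2t\,\partial_t+\frac{Q-2}{2},\qquad\Lambda_1=\partial_{x_1}-2y_1\partial_t,\qquad Z_i=\Lambda_iU.$$
The field $\Lambda_1$ generates the left translations by $se_1$. We use the nondegeneracy theorem of Malchiodi and Uguzzoni~\cite{mu}: every finite-energy solution of $\DH\phi+p_*U^{p_*-1}\phi=0$ in $\Hb^n$ is a linear combination of the functions
\be\label{kernel}
Z_0,\quad\partial_tU,\quad(\partial_{x_j}-2y_j\partial_t)U,\quad(\partial_{y_j}+2x_j\partial_t)U\qquad(1\le j\le n).
\ee

Let $\Gamma=c_Q\,\rho^{2-Q}$ be the fundamental solution of $-\DH$, and write $\Gamma[g](\xi)=\int\Gamma(\eta^{-1}\circ\xi)g(\eta)\,d\eta$. For $\ell>0$, let $G_\ell$ be the Green function of $\{x_1>-\ell\}$, extended by $0$, and let $G_\ell[g]$ be the associated potential. The kernel $G_\ell$ is symmetric, it is invariant under the left translations by $\partial\Omega$, and $G_{L\ell}(\delta_L\xi,\delta_L\eta)=L^{2-Q}G_\ell(\xi,\eta)$. If $\varrho=\rho(\eta^{-1}\circ\xi)$ and $s>0$ is the distance from $\eta$ to the boundary, then
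\be\label{green}
0\le G_\ell(\xi,\eta)\le C\min\big(\varrho^{2-Q},\,s\,\varrho^{1-Q}\big).
\ee
The first bound comes from $\Gamma$, and it implies the second one if $s\ge\varrho/4$. If $s<\varrho/4$, one applies~(\ref{bdry}) to $G_\ell(\xi,\cdot)$ with $K=0$ and $R=\varrho/2$. Notice also that~(\ref{bdry}), with $K=0$ and $R\to+\infty$, gives the maximum principle for bounded $\DH$-harmonic functions in these half-spaces.

For $\gamma\in[-1,1]$ and $j\in\Z$, let $\eta_j$ be the point with $y_1=j$, $t=j\gamma$ and all other coordinates equal to $0$. These points form a subgroup of $\partial\Omega$. For $h\ge1$, the function
$$H_\gamma(\xi)=\sum_{j\in\Z}G_h(\xi,\eta_j)-\Gamma(\xi)$$
extends to a $\DH$-harmonic function in $B(0,1)$. The non-commutativity of the group enters through the following lemma.

\begin{lem}\label{lemH}
If $h$ is large enough, then $H_\gamma(0)$ lies between two positive constants for $\gamma\in[-1,1]$, and $\partial_{x_1}H_{1}(0)<0<\partial_{x_1}H_{-1}(0)$.
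\end{lem}

\noindent{\bf Proof.} By the maximum principle, $0\le\Gamma(\eta_j^{-1}\circ\xi)-G_h(\xi,\eta_j)\le c_Qh^{2-Q}$. For $j\neq0$ and $\xi\in B(0,1/2)$, this difference is also at most $C|j|^{2-Q}$, which is summable. Hence
$$H_\gamma(\xi)\to\sum_{j\neq0}\Gamma(\eta_j^{-1}\circ\xi)\quad\hbox{ as }h\to+\infty,$$
uniformly in $\gamma$ and in $\xi\in B(0,1/2)$. The derivatives at $0$ converge as well. Since
$$\rho(\eta_j^{-1}\circ se_1)^4=(s^2+j^2)^2+j^2(\gamma+2s)^2,$$
the limits of $H_\gamma(0)$ and $\partial_{x_1}H_\gamma(0)$ are respectively
$$c_Q\sum_{j\neq0}(j^4+j^2\gamma^2)^{-\frac{Q-2}{4}}\quad\hbox{ and }\quad-c_Q(Q-2)\,\gamma\sum_{j\neq0}j^2(j^4+j^2\gamma^2)^{-\frac{Q+2}{4}}.$$
The lemma follows.\hfill$\Box$\medskip

We fix such an $h$ from now on. Let $\cX$ and $\cY$ be the Banach spaces of continuous functions in $\Hb^n$ for which, respectively,
$$\|\phi\|_{\cX}=\sup\,(1+\rho)^{Q-17/8}|\phi|<+\infty,\qquad\|g\|_{\cY}=\sup\,(1+\rho)^{Q+3/2}|g|<+\infty,$$
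and which are invariant under two automorphisms: the map $(x,y,t)\mapsto(x,-y,-t)$, and the simultaneous change of sign of all $x_j,y_j$ with $j\ge2$. We recall the elementary estimate
\be\label{conv}
\int\rho(\eta^{-1}\circ\xi)^{-\alpha}\,(1+\rho(\eta))^{-\beta}\,d\eta\le C\,(1+\rho(\xi))^{-\alpha}\quad\hbox{ for }0<\alpha<Q<\beta.
\ee
Together with the interior estimates, it shows that $\Gamma[\cdot]$ is compact from $\cY$ to $\cX$.

Fix two even continuous functions $\vartheta,\theta:\R\to[0,1]$ with the following properties. The function $\vartheta$ is supported in $[-2/3,2/3]$ and $\sum_j\vartheta(\cdot-j)=1$, so that $\vartheta=1$ in $[-1/3,1/3]$. The function $\theta$ equals $1$ in $[-2/3,2/3]$ and is supported in $[-3/4,3/4]$. For $L\ge1$, set $\vartheta_L=\vartheta(y_1/L)$, $\theta_L=\theta(y_1/L)$, $\xi_j=\delta_L\eta_j$ and
$$Sg(\xi)=\sum_{j\in\Z}G_{hL}[\vartheta_Lg](\xi_j^{-1}\circ\xi),\qquad d(\xi)=\min_{j\in\Z}\rho(\xi_j^{-1}\circ\xi).$$
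In the sequel, the constants are independent of $L$ and $\gamma$.

\begin{lem}\label{lemS}
For $g\in\cY$, the function $Sg$ is continuous, it is invariant under the left translations by the $\xi_j$, and
\be\label{boundS}
|Sg|\le C\,\|g\|_{\cY}\,(1+d)^{2-Q}.
\ee
Moreover $\theta_LSg$ belongs to $\cX$, it depends continuously on $(L,\gamma)$ in $\cX$, and
\be\label{limS}
\big\|\theta_LSg-\Gamma[g]\big\|_{\cX}\le C\,L^{-1/8}\|g\|_{\cY}.
\ee
\end{lem}

\noindent{\bf Proof.} Assume that $\|g\|_{\cY}=1$. By~(\ref{green}) and~(\ref{conv}),
\be\label{oneterm}
\big|G_{hL}[\vartheta_Lg]\big|\le C\,(1+\rho)^{2-Q}\min\Big(1,\frac{L}{1+\rho}\Big).
\ee
Now $\rho(\xi_j^{-1}\circ\xi)\ge\max(d,|y_1-jL|)$. There are at most $C(1+d/L)$ indices such that $|y_1-jL|\le L+d$, and their total contribution to $|Sg|$ is at most $C(1+d)^{2-Q}$. The other indices contribute at most $CL\sum|y_1-jL|^{1-Q}\le C(L+d)^{2-Q}$. This proves~(\ref{boundS}). The series converges locally uniformly in $(\xi,L,\gamma)$, and $Sg(\xi)$ is jointly continuous in these variables. Its invariance under the $\xi_j$ is clear. It is also invariant under the two automorphisms, because they preserve the set $\{\xi_j\}$ and the half-space.

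If $|y_1|\le3L/4$, then $\rho(\xi_j^{-1}\circ\xi)\ge|j|L/4\ge\rho(\xi_j)/8$ for all $j$, whence $\rho\le9d$. Thus $|\theta_LSg|\le C(1+\rho)^{2-Q}$. This decay is faster than the one required in $\cX$, which gives the continuity in $\cX$. It also gives the estimate~(\ref{limS}) in the region $\rho\ge L/3$.

In $B(0,L/3)$, the terms with $j\neq0$ add up to $O(L^{2-Q})$. The function $\Gamma[g]-G_{hL}[g]$ is bounded and $\DH$-harmonic in $\{x_1>-hL\}$, with boundary values $O(L^{2-Q})$, and so it is $O(L^{2-Q})$. Lastly, $|(1-\vartheta_L)g|\le C(L+\rho)^{-Q-3/2}$, and the potential of this function is $O(L^{1/2-Q})$. Hence $|Sg-\Gamma[g]|\le CL^{2-Q}$ in $B(0,L/3)$, and~(\ref{limS}) follows.\hfill$\Box$\medskip

\noindent{\bf Proof of Theorem~\ref{th2}.} Set
$$A=\int_{\Hb^n}U^{p_*},\qquad A'=\frac{Q}{(p_*+1)^2}\int_{\Hb^n}U^{p_*+1}.$$
By Lemma~\ref{lemH}, there are $0<\lambda_-<\lambda_+$ such that
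\be\label{lambdas}
2\lambda_-A'\le\frac{Q-2}{2}\,A^2H_\gamma(0)\le\frac{\lambda_+A'}{2}\quad\hbox{ for all }\gamma\in[-1,1].
\ee
Let $p=p_*+\epsilon$. For $(\lambda,\gamma)$ in the rectangle $\Pi=[\lambda_-,\lambda_+]\times[-1,1]$, define $L$ by $\epsilon L^{Q-2}=\lambda$. All limits below are taken as $\epsilon\to0^+$ and are uniform in $\Pi$. We first solve the equation up to two multipliers, and we then choose $(\lambda,\gamma)$ so that they vanish.

{\it Step 1: the modified equation.} Let $\chi:[0,+\infty)\to[0,1]$ be smooth, equal to $1$ in $[0,1/8]$ and to $0$ in $[1/4,+\infty)$. Set $\Psi_i=\chi(\rho)Z_i\in\cY$ and $c\cdot\Psi=c_0\Psi_0+c_1\Psi_1$. Since $Z_0$ is even in $z$ and $Z_1$ is odd, the matrix $(\int\Psi_iZ_l)$ is diagonal and invertible. Consider the map of $\cX\times\R^2$ into itself given by
$$\Phi(\phi,c)=\Big(\phi-\theta_LS(\phi_+^p+c\cdot\Psi),\ \int(\phi-U)\Psi_0,\ \int(\phi-U)\Psi_1\Big).$$
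Let $\Phi_0$ be the same map with $\Gamma[\cdot]$ and $p_*$ in place of $\theta_LS$ and $p$. Then $\Phi_0(U,0)=0$. Since $p_*\le3$, one has $p\,(Q-17/8)\ge Q+13/8>Q+3/2$. It follows that $\phi\mapsto\phi_+^p$ is of class $C^1$ from $\cX$ to $\cY$, and that this map and its derivative are jointly continuous in $(p,\phi)$ for $p\ge p_*$.

The operator $\mathcal A=D\Phi_0(U,0)$ is a compact perturbation of the identity. Let $(\phi,c)$ be in its kernel, so that
$$\phi=\Gamma\big[p_*U^{p_*-1}\phi+c\cdot\Psi\big],\qquad\int\phi\,\Psi_0=\int\phi\,\Psi_1=0.$$
Multiply the first equation by $p_*U^{p_*-1}Z_l$ and integrate. As $Z_l=\Gamma[p_*U^{p_*-1}Z_l]$, we get $\int(c\cdot\Psi)Z_l=0$ for $l=0,1$, whence $c=0$. The function $\phi$ has finite energy, because $\cY\subset L^{2Q/(Q+2)}$. Apart from $Z_0$ and $Z_1$, each function in~(\ref{kernel}) is odd under one of the two automorphisms. Thus $\phi$ is a combination of $Z_0$ and $Z_1$, and the orthogonality conditions give $\phi=0$. Hence $\mathcal A$ is invertible.

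By~(\ref{limS}), $\Phi(U,0)\to0$ and, for small $\epsilon$, the map $\mathrm{Id}-\mathcal A^{-1}\Phi$ is a $1/2$-contraction of a fixed small closed ball centered at $(U,0)$. Its fixed point $(\phi,c)$ is a zero of $\Phi$. It is continuous with respect to $(\lambda,\gamma)$, by Lemma~\ref{lemS}, and it tends to $(U,0)$. Set $u=S(\phi_+^p+c\cdot\Psi)$. Then $\phi=\theta_Lu$ and $\vartheta_L\phi_+^p=\vartheta_Lu_+^p$. Since $u$ is periodic and the translates of $\vartheta_L$ add up to $1$, we obtain
\be\label{modified}
-\DH u=u_+^p+\sum_{j\in\Z}(c\cdot\Psi)(\xi_j^{-1}\circ\cdot)\ \hbox{ in }\{x_1>-hL\},\qquad|u|\le C(1+d)^{2-Q}.
\ee
In particular, $u$ is of class $C^1$ in this half-space. In $B(0,L/3)$, one has $u=\phi$ and $|u|\le C(1+\rho)^{2-Q}$.

{\it Step 2: the field acting on one bubble.} Set $\chi_L=\chi(\rho/L)$ and
$$g=\vartheta_Lu_+^p+c\cdot\Psi,\qquad\nu=\chi_Lu_+^p+c\cdot\Psi,\qquad w=u-\Gamma[\nu].$$
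We rescale these functions by setting
$$(\tilde u,\tilde w)=L^{Q-2}(u,w)\circ\delta_L,\qquad(\tilde g,\tilde\nu)=L^Q(g,\nu)\circ\delta_L.$$
We claim that
\be\label{limw}
\tilde w-AH_\gamma\to0\quad\hbox{ in }C^1\big(\overline{B(0,1/4)}\big).
\ee
The functions $\tilde g$ and $\tilde\nu$ coincide in $B(0,1/8)$. They are bounded in $L^1$, their integrals tend to $A$, and $|\tilde g|+|\tilde\nu|\le CL^{-3/2}\rho^{-Q-3/2}$. Write
$$\tilde w(\xi)=\sum_{j\neq0}G_h[\tilde g](\eta_j^{-1}\circ\xi)+\big(G_h[\tilde\nu]-\Gamma[\tilde\nu]\big)(\xi)+G_h[\tilde g-\tilde\nu](\xi).$$
The following statements hold uniformly for $\xi\in B(0,1/3)$. The $j$-th term of the series tends to $AG_h(\xi,\eta_j)$, and it is $O(|j|^{1-Q})$ by~(\ref{oneterm}). The middle term has a continuous kernel, and it tends to $A(G_h(\xi,0)-\Gamma(\xi))$. The last term is $O(L^{-3/2})$. Thus $\tilde w-AH_\gamma\to0$ uniformly in $B(0,1/3)$.

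In this ball,
$$-\DH\tilde w=L^{Q-p(Q-2)}\big(1-\chi(\rho)\big)\tilde u_+^p,\qquad L^{Q-p(Q-2)}\le L^{-2}.$$
The functions $\tilde u$ and $\DH\tilde u$ are uniformly bounded in $\{1/16<\rho<1/3\}$, so that $\tilde u$ is locally uniformly H\"older-continuous there. Hence $\DH\tilde w\to0$ in a H\"older norm, locally in $B(0,1/3)$. The interior estimates now give~(\ref{limw}).

{\it Step 3: the balancing conditions.} The function $\nu$ is of class $C^1$ with compact support. The operator $\Gamma[\cdot]$ is symmetric and, by translation invariance and scaling, $\Lambda_1\Gamma[\nu]=\Gamma[\Lambda_1\nu]$ and $\Lambda_0\Gamma[\nu]=\Gamma[(\Lambda_0+2)\nu]$. The adjoints of $\Lambda_1$ and $\Lambda_0+2$ are $-\Lambda_1$ and $-\Lambda_0$. Therefore $\int\nu\,\Lambda_i\Gamma[\nu]=0$ for $i=0,1$, that is
\be\label{defP}
P_i:=\int(c\cdot\Psi)\,\Lambda_iu=\int\nu\,\Lambda_iw-\int\chi_Lu_+^p\,\Lambda_iu.
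\ee
By~(\ref{limw}),
$$L^{Q-2}\int\nu\,\Lambda_0w=\frac{Q-2}{2}A^2H_\gamma(0)+o(1),\qquad L^{Q-1}\int\nu\,\Lambda_1w=A^2\partial_{x_1}H_\gamma(0)+o(1).$$
In the last term of~(\ref{defP}), we integrate by parts. The derivatives of $\chi_L$ are supported in a set of measure $O(L^Q)$, in which $u_+^{p+1}=O(L^{-2Q})$. Moreover $\Lambda_0\chi_L=O(1)$ and $\Lambda_1\chi_L=O(1/L)$. As $(Q-2)/2=Q/(p_*+1)$, we find that
$$\int\chi_Lu_+^p\,\Lambda_0u=\Big(\frac{Q}{p_*+1}-\frac{Q}{p+1}\Big)\int\chi_Lu_+^{p+1}+O(L^{-Q})=\epsilon\,(A'+o(1))+O(L^{-Q})$$
and $\int\chi_Lu_+^p\,\Lambda_1u=O(L^{-Q-1})$. Altogether,
$$L^{Q-2}P_0=\frac{Q-2}{2}A^2H_\gamma(0)-\lambda A'+o(1),\qquad L^{Q-1}P_1=A^2\partial_{x_1}H_\gamma(0)+o(1).$$

{\it Step 4: conclusion.} One has $P_i=\sum_lc_l\int\Psi_l\,\Lambda_iu$. An integration by parts shows that the matrix $(\int\Psi_l\,\Lambda_iu)$ is continuous in $\Pi$ and tends to the invertible matrix $(\int\Psi_lZ_i)$. In particular, $P_0$ and $P_1$ are continuous in $\Pi$.

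Let $\epsilon$ be small. By~(\ref{lambdas}), $P_0$ is positive for $\lambda=\lambda_-$ and negative for $\lambda=\lambda_+$. By Lemma~\ref{lemH}, $P_1$ is positive for $\gamma=-1$ and negative for $\gamma=1$. The Poincar\'e--Miranda theorem provides a point of $\Pi$ at which $P_0=P_1=0$, and hence $c=0$.

At this point, $u=S(\phi_+^p)$ is positive in $\{x_1>-hL\}$ and vanishes on the boundary. By~(\ref{modified}), it is a bounded solution of $\DH u+u^p=0$. Since $d\ge|x_1|$, and $d\to+\infty$ as $|t|\to+\infty$ for fixed $z$, it satisfies~(\ref{decay}). The function $\xi\mapsto u((-hLe_1)\circ\xi)$ is the required solution of~(\ref{LE}).\hfill$\Box$

\begin{rem}{\rm Both constructions use the same feature of the group. In $\R^N$, a translation parallel to the boundary moves all points by the same distance. In $\Hb^n$, the left translation by $\eta_1$ moves the point $se_1$ by the distance $\big(1+(\gamma+4s)^2\big)^{1/4}$, which depends on $s$. This dependence produces the weight $r^2$ in the operator $\cL$ and the change of sign in Lemma~\ref{lemH}.}
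\end{rem}


\begin{thebibliography}{99}\small

\bibitem{af} C. Afeltra, Singular periodic solutions to a critical equation in the Heisenberg group, Pacific J. Math. {\bf 305} (2020), 385--406.

\bibitem{ah} C.O. Alves, A.R.F. de Holanda, A Berestycki--Lions type result for a class of degenerate elliptic problems involving the Grushin operator, arXiv:2109.01633.

\bibitem{bcn1} H. Berestycki, L. Caffarelli, L. Nirenberg, Symmetry for elliptic equations in a half space, in: Boundary Value Problems for Partial Differential Equations and Applications, Masson, Paris, 1993, 27--42.

\bibitem{bcn2} H. Berestycki, L. Caffarelli, L. Nirenberg, Further qualitative properties for elliptic equations in unbounded domains, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) {\bf 25} (1997), 69--94.

\bibitem{bel} H. Berestycki, P.-L. Lions, Nonlinear scalar field equations, I, Arch. Rational Mech. Anal. {\bf 82} (1983), 313--345.

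\bibitem{bn} H. Berestycki, L. Nirenberg, On the method of moving planes and the sliding method, Bol. Soc. Brasil. Mat. {\bf 22} (1991), 1--37.

\bibitem{bcc} I. Birindelli, I. Capuzzo Dolcetta, A. Cutr\`\i, Liouville theorems for semilinear equations on the Heisenberg group, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire {\bf 14} (1997), 295--308.

\bibitem{bl} I. Birindelli, E. Lanconelli, A negative answer to a one-dimensional symmetry problem in the Heisenberg group, Calc. Var. Partial Differential Equations {\bf 18} (2003), 357--372.

\bibitem{bp1} I. Birindelli, J. Prajapat, Nonlinear Liouville theorems in the Heisenberg group via the moving plane method, Comm. Partial Differential Equations {\bf 24} (1999), 1875--1890.

\bibitem{bp2} I. Birindelli, J. Prajapat, Monotonicity and symmetry results for degenerate elliptic equations on nilpotent Lie groups, Pacific J. Math. {\bf 204} (2002), 1--17.

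\bibitem{blu} A. Bonfiglioli, E. Lanconelli, F. Uguzzoni, Stratified Lie Groups and Potential Theory for their Sub-Laplacians, Springer, Berlin, 2007.

\bibitem{bo} J.-M. Bony, Principe du maximum, in\'egalit\'e de Harnack et unicit\'e du probl\`eme de Cauchy pour les op\'erateurs elliptiques d\'eg\'en\'er\'es, Ann. Inst. Fourier {\bf 19} (1969), 277--304.

\bibitem{bk} H. Brezis, T. Kato, Remarks on the Schr\"odinger operator with singular complex potentials, J. Math. Pures Appl. {\bf 58} (1979), 137--151.

\bibitem{brl} H. Brezis, E.H. Lieb, Minimum action solutions of some vector field equations, Comm. Math. Phys. {\bf 96} (1984), 97--113.

\bibitem{clz} Z. Chen, C.-S. Lin, W. Zou, Monotonicity and nonexistence results to cooperative systems in the half space, J. Funct. Anal. {\bf 266} (2014), 1088--1105.

\bibitem{d} E.N. Dancer, Some notes on the method of moving planes, Bull. Austral. Math. Soc. {\bf 46} (1992), 425--434.

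\bibitem{dfm} M. del Pino, P. Felmer, M. Musso, Two-bubble solutions in the super-critical Bahri--Coron's problem, Calc. Var. Partial Differential Equations {\bf 16} (2003), 113--145.

\bibitem{eh} M. Efendiev, F. Hamel, Asymptotic behavior of solutions of semilinear elliptic equations in unbounded domains: two approaches, Adv. Math. {\bf 228} (2011), 1237--1261.

\bibitem{fo} G.B. Folland, Subelliptic estimates and function spaces on nilpotent Lie groups, Ark. Mat. {\bf 13} (1975), 161--207.

\bibitem{gs} B. Gidas, J. Spruck, A priori bounds for positive solutions of nonlinear elliptic equations, Comm. Partial Differential Equations {\bf 6} (1981), 883--901.

\bibitem{hzz} L.-H. Huang, Y. Zhou, W. Zou, Classification of bounded nonnegative solutions to semilinear elliptic equations in a half-space, arXiv:2612.39144.

\bibitem{jl} D. Jerison, J.M. Lee, Extremals for the Sobolev inequality on the Heisenberg group and the CR Yamabe problem, J. Amer. Math. Soc. {\bf 1} (1988), 1--13.

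\bibitem{lu} E. Lanconelli, F. Uguzzoni, Asymptotic behavior and non-existence theorems for semilinear Dirichlet problems involving critical exponent on unbounded domains of the Heisenberg group, Boll. Unione Mat. Ital. (8) {\bf 1-B} (1998), 139--168.

\bibitem{mo} X.-N. Ma, Q. Ou, A Liouville theorem for a class semilinear elliptic equations on the Heisenberg group, Adv. Math. {\bf 413} (2023), 108851.

\bibitem{mu} A. Malchiodi, F. Uguzzoni, A perturbation result for the Webster scalar curvature problem on the CR sphere, J. Math. Pures Appl. {\bf 81} (2002), 983--997.

\bibitem{qww} Z. Qian, S. Wang, J. Wei, On nonnegative solutions of semilinear elliptic equations in half spaces, arXiv:2612.35068.

\bibitem{s} G. Stampacchia, Le probl\`eme de Dirichlet pour les \'equations elliptiques du second ordre \`a coefficients discontinus, Ann. Inst. Fourier {\bf 15} (1965), 189--258.

\end{thebibliography}

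\end{document}
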